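# The Levi problem on Hopf manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the pseudoconvex non-Stein Riemann domains over Hopf manifolds of any dimension, with no restriction on the contraction. Over a non-diagonal Hopf manifold, every noncompact pseudoconvex domain is Stein. Over a diagonal one, a pseudoconvex domain is non-Stein exactly when it is a union of relatively compact orbits of one explicit vector field. We also prove that every locally Stein domain in a diagonal Hopf manifold is pseudoconvex, and we give non-diagonal counterexamples in every dimension at least three.

## 1. Introduction

A complex manifold is *pseudoconvex* if it has a continuous plurisubharmonic (psh) exhaustion function. A *Riemann domain* over $X$ is a connected complex manifold $D$ with a local biholomorphism $p:D\to X$. It is *locally Stein* if every point of $X$ has a neighbourhood whose preimage is Stein or empty. Pseudoconvex Riemann domains are locally Stein.

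Let $n\ge2$ and $W=\mathbb C^n\setminus\{0\}$. Let $\gamma$ be an automorphism of $\mathbb C^n$ whose iterates converge to $0$ locally uniformly. The quotient $\pi:W\to X=W/\langle\gamma\rangle$ is a *primary Hopf manifold*. It is *diagonal* if $\gamma$ is conjugate to a diagonal linear map.

### Known results

- Hirschowitz [H1, H2] treated the Levi problem on infinitesimally homogeneous manifolds. This covers scalar contractions $\gamma=\lambda\cdot\mathrm{id}$; see also [KLY].
- For diagonal Hopf surfaces, Levenberg and Yamaguchi [LY] classified the locally Stein, non-Stein domains with smooth real-analytic boundary.
- Miebach [M] proved that a pseudoconvex non-Stein domain in a diagonal Hopf surface contains, with each point, the closure of the leaf of a certain foliation $\mathcal F$ through that point. His result on the existence of psh exhaustions [M, Proposition 4.1] carries an extra hypothesis on the boundary.
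- Ivashkovych, Miebach and Shevchishin [IMS, Theorem 3] proved in 2026 that every pseudoconvex proper subdomain of a non-diagonal primary Hopf surface is Stein. Their proof is written for locally Stein domains.

I know of no earlier classification for non-scalar contractions in dimension $n\ge3$.

### New results

In Poincaré–Dulac coordinates (see §2) we have
$$\gamma=\gamma_s\circ e^{N},\qquad \gamma_s=\operatorname{diag}(\lambda_1,\dots,\lambda_n),$$
where $N$ is a locally nilpotent polynomial vector field invariant under $\gamma_s$. The manifold $X$ is diagonal if and only if $N=0$. Put
$$a_j=-\log|\lambda_j|>0,\qquad \xi=\sum_j a_jz_j\frac{\partial}{\partial z_j}.$$
The fields $\xi$ and $N$ commute and descend to $X$, so they lift to every Riemann domain over $X$. Let $Z\subset X$ be the zero set of $N$.

An *entire orbit* in $D$ is an integral curve $\mathbb C\to D$ of $\xi$. A holomorphic vector field is *complete* on $D$ if all its integral curves in $D$ are defined on all of $\mathbb C$. A *Lee torus* is the closure of a $\xi$-orbit in $Z$. For a diagonal surface, $Z=X$ and the $\xi$-orbits are the leaves of $\mathcal F$.

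**Theorem A.** *Let $X$ be any primary Hopf manifold, and let $D$ be a noncompact pseudoconvex Riemann domain over $X$. The following are equivalent.*

1. *$D$ is not Stein.*
2. *$D$ contains a relatively compact entire orbit lying over $Z$.*
3. *$X$ is diagonal, and every point of $D$ lies on an entire orbit that is relatively compact in $D$.*

*In particular, if $X$ is not diagonal, then $D$ is Stein.*

For $n=2$ and $D\subset X$, the implication (1)⇒(3) is the main theorem of [M] together with [IMS, Theorem 3]. Theorem A allows any dimension, nonlinear resonant contractions, and infinitely many sheets.

In the diagonal case we can also remove the assumption that an exhaustion exists.

**Theorem B.** *Let $X$ be diagonal, and let $D$ be a locally Stein Riemann domain over $X$ with finite fibres. Then $D$ is pseudoconvex. It is non-Stein if and only if $\xi$ is complete on $D$.*

*In particular, a locally Stein domain $D\subset X$ is non-Stein if and only if $\pi^{-1}(D)$ is invariant under the real flow $e^{\mathbb R\xi}$ and under the group*
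$$T_\lambda=\{t\in(S^1)^n:\ t^m=1\text{ for all }m\in\mathbb Z^n\text{ with }\lambda^m=1\}.$$

For example, if the $\lambda_j$ are multiplicatively independent, then $D$ is non-Stein exactly when $\pi^{-1}(D)$ is a Reinhardt domain invariant under $e^{\mathbb R\xi}$.

**Theorem C.** *Let $X$ be any primary Hopf manifold, and let $D\subsetneq X$ be a locally Stein domain.*

1. *If $\partial D$ contains no Lee torus, then $D$ is Stein.*
2. *If $D$ contains a Lee torus, then $D$ is invariant under the complex flows of $\xi$ and $N$. Otherwise, every compact subset of $D$ has a neighbourhood carrying a strictly psh function.*
3. *The following are equivalent: $D$ is Stein; $H^1(D,\mathcal O)=0$; Abel's equation $f\circ\gamma=f+1$ has a holomorphic solution on $\pi^{-1}(D)$.*

Section 7 shows that neither "diagonal" nor "finite fibres" can be dropped from Theorem B. For locally Stein domains without a psh exhaustion in non-diagonal manifolds of dimension at least three, Theorem C gives a criterion for being Stein, but I do not obtain a geometric classification.

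Every secondary Hopf manifold has a finite unramified cover by a primary one (see [IO, §2]). Finite unramified covers preserve and reflect both Steinness and pseudoconvexity. So Theorems A and B apply to secondary Hopf manifolds after pulling back.

**Method.** On the $\mathbb Z$-cover of $D$ we construct a psh boundary distance $\psi$ with $\psi(\gamma^kx)\le k+O(\log|k|)$. Over any compact set containing no entire orbit over $Z$, we construct a strictly psh function $\rho$ with $\rho\circ\gamma=\rho-1$. Strictness allows us to bend $\rho$ slightly. The bend outweighs the logarithmic error, and a supremum over $\mathbb Z$ then descends to $D$. Separately, a Liouville argument shows that one relatively compact entire orbit over $Z$ makes both $\xi$ and $N$ complete. The proofs do not use the results on Hopf surfaces listed above.

## 2. Preliminaries

### The normal form

By the Poincaré–Dulac theorem (see [IO, §2]), we may assume after a global change of coordinates that $\gamma$ is a triangular polynomial automorphism commuting with its diagonal part $\gamma_s$. Here $0<|\lambda_j|<1$.

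Let $P_\mu$ be the span of the monomials $z^m$ with $\lambda^m=\mu$. These spaces are the eigenspaces of $\gamma_s^*$ on $\mathbb C[z]$, and they are finite-dimensional. The map $u=\gamma_s^{-1}\gamma$ preserves each $P_\mu$. It acts unipotently there, because $d_0u$ is unipotent (filter by the order of vanishing at $0$).

Hence $N=\log u^*$ is a locally nilpotent derivation of $\mathbb C[z]$ preserving each $P_\mu$. Its flow $e^{tN}z$ is polynomial in $(t,z)$ and fixes $0$, and $u=e^N$. If $X$ is diagonal, then $\gamma$ acts semisimply on all jets at $0$, which forces $N=0$.

The field $\xi$ acts on $P_\mu$ as the scalar $-\log|\mu|$, so it commutes with $N$. We obtain three commuting factors:
$$\gamma=\kappa\, e^{-\xi}e^{N},\qquad \kappa=\operatorname{diag}(\lambda_j/|\lambda_j|).\tag{2.1}$$

### Classical results

A continuous function is *strictly psh* if locally it remains psh after subtracting a small multiple of $|z|^2$. We use three classical facts.

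**(F1)** A manifold with a continuous strictly psh exhaustion is Stein. Sublevel sets of a continuous psh function on a Stein manifold are Runge [N]. An increasing union of Stein open sets, each Runge in the next, is Stein [GuR, VII.A.10].

Consequently, *a pseudoconvex manifold is Stein if every compact subset has a neighbourhood carrying a continuous strictly psh function.* Indeed, let $\varphi$ be the exhaustion and let $\Theta$ be strictly psh near $\{\varphi\le c\}$. Then $\Theta+(c-\varphi)^{-1}$ is a strictly psh exhaustion of $\{\varphi<c\}$.

**(F2)** (Oka; Docquier–Grauert [DG].) A locally Stein Riemann domain over a Stein manifold is Stein. On a Stein Riemann domain over $\mathbb C^m$, minus the logarithm of the boundary distance in any fixed complex direction is psh or identically $-\infty$.

**(F3)** (Grauert–Remmert [GR], Ueda [U].) A locally Stein Riemann domain over $W$ is either Stein or has a holomorphic section over a punctured ball centred at $0$. This is their theorem on removable boundary points, recalled in [IMS, Theorem 2.1], applied to the analytic set $\{0\}$.

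We use (F2) in the following form, which is in the spirit of [H1].

**Lemma 2.1.** *Let $p:D\to Y$ be a locally Stein Riemann domain and $M$ a connected complex manifold. Let $B=\{\|\zeta\|<R_0\}\subset\mathbb C^m$ be a ball for some complex norm, with $0<R_0\le\infty$. Let $F:M\times B\to Y$ and $g:M\to D$ be holomorphic maps with $p\circ g=F(\cdot,0)$.*

*Let $R(t)$ be the supremum of the $r\le R_0$ such that $F(t,\cdot)$ lifts to $D$ on $\{\|\zeta\|<r\}$ with $0\mapsto g(t)$. Then $-\log R$ is psh or identically $-\infty$.*

*Proof.* We may assume that $M$ is a ball. The fibre product $(M\times B)\times_YD$ is locally Stein over $M\times B$, so its components are Stein. The map $g$ defines a section of it over $M\times\{0\}$.

The function $R$ is the infimum, over unit vectors $\zeta$, of the boundary distances along this section in the directions $(0,\zeta)$. It is lower semicontinuous, because a lift over a compact ball persists for nearby $t$. Now apply (F2). ∎

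## 3. A weighted boundary distance

For a Riemann domain $p:D\to X$, put
$$\widetilde D=\{(x,z)\in D\times W:\ p(x)=\pi(z)\}.$$
This is a possibly disconnected Riemann domain over $\mathbb C^n$, and we denote its projection by $z$. The map $\gamma$ acts on $\widetilde D$ through the second factor, with quotient $D$.

**Lemma 3.1.** *Let $D$ be noncompact and locally Stein. If $D$ is pseudoconvex or has finite fibres, then $\widetilde D$ is Stein.*

*Proof.* Suppose not. By (F3) there are a ball $B$ about $0$ and a holomorphic map $h:B\setminus\{0\}\to D$ with $p\circ h=\pi$. Fix $z_0\in W$. For large $k$, the points $h(\gamma^kz_0)$ lie in a single fibre of $p$.

These points form a finite set. This is clear if the fibres are finite. If instead $D$ has a psh exhaustion $\varphi$, then $\varphi\circ h$ is bounded above near $0$, by the maximum principle on affine complex lines missing $0$. The points then lie in a compact subset of a discrete fibre.

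Choose a ball $B'$ about $0$ with $\gamma^jB'\subset B$ for all $j\ge0$. By finiteness, there is $m\ge1$ such that $h$ and $h\circ\gamma^m$ agree at some point of $B'\setminus\{0\}$. Both maps lift $\pi$, so they agree on all of $B'\setminus\{0\}$.

Hence $z\mapsto h(\gamma^{mj}z)$, for $j\gg0$, defines a local biholomorphism $W/\langle\gamma^m\rangle\to D$. Its image is open and compact. Thus $D$ is compact, a contradiction. ∎

For $r\in\mathbb R$, let $Q_r=\{\zeta:|\zeta_j|<e^{a_jr}\text{ for all }j\}$. For $x\in\widetilde D$, define
$$\psi(x)=-\sup\{r:\ \widetilde D\text{ has a section through }x\text{ over }z(x)+Q_r\},$$
$$\ell(x)=\max_j\frac{\log|z_j(x)|}{a_j}.$$
No point of $\widetilde D$ lies over $0$. Hence $\psi\ge-\ell$, and $\psi$ is real-valued.

**Lemma 3.2.** *Assume that $\widetilde D$ is Stein.*

1. *$\psi$ is continuous and psh.*
2. *For each compact $K\subset\widetilde D$ there is $C$ such that $\psi(\gamma^kx)\le k+C\log(2+|k|)$ for all $x\in K$ and $k\in\mathbb Z$.*
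3. *If $D$ has finite fibres, then $\{x:z(x)\in A,\ \psi(x)\le c\}$ is compact for every compact $A\subset W$ and every $c\in\mathbb R$.*
4. *The function $\Psi=\psi+\ell$ is $\gamma$-invariant if $N=0$. It is invariant under the flow of $\xi$ if $\xi$ is complete on $D$.*

*Proof.* (1) If $r'<r$, then $z'+Q_{r'}\subset z+Q_r$ whenever $|z-z'|$ is small enough. Using this in both directions gives continuity.

Let $g$ be a holomorphic map from a neighbourhood of the closed unit disc to $\widetilde D$. Let $h$ be a polynomial with $\psi\circ g\le\operatorname{Re}h$ on the unit circle. Apply Lemma 2.1, with the maximum norm, to
$$F(t,\zeta)=z(g(t))+e^{-h(t)\xi}\zeta .$$
Here $R(t)\ge1$ if and only if $\psi(g(t))\le\operatorname{Re}h(t)$. Since $-\log R$ is subharmonic, this inequality passes from the circle to the disc. So $\psi$ is psh.

(2) Choose $r_0<\min_K(-\psi)$. The map $e^{-kN}(e^{kN}z+\zeta)-z$ is polynomial in $(k,z,\zeta)$ and vanishes for $\zeta=0$. For $z\in z(K)$ and $|\zeta|\le1$, its norm is therefore at most $C_1(1+|k|)^m|\zeta|$ for some $C_1,m$.

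Put $r_k=-C\log(2+|k|)$ with $C$ large. The estimate gives
$$e^{kN}(z+Q_{r_0})\supset e^{kN}z+Q_{r_k}.$$
Applying $\gamma_s^k$ gives $\gamma^k(z+Q_{r_0})\supset\gamma^kz+Q_{r_k-k}$. Transporting the section through $x$ by $\gamma^k$ proves (2).

(3) Let $(x_i)$ be a sequence in the set. We may assume that $z(x_i)\to z_\infty\in A$. For large $i$, the point $x_i$ lies on a section over $z_\infty+Q_{-c-1}$. There are only finitely many such sections, because the fibre over $z_\infty$ is finite. So a subsequence of $(x_i)$ converges.

(4) Suppose that an automorphism of $\widetilde D$ covers a diagonal linear map whose entries have moduli $e^{a_js}$, with $s\in\mathbb R$. That linear map sends $Q_r$ onto $Q_{r+s}$. So the automorphism changes $\psi$ by $-s$ and $\ell$ by $+s$. Both assertions follow. ∎

Call a smooth real function $\rho$ on $\widetilde D$ a *weight* if $\rho\circ\gamma=\rho-1$. We use the same term on other $\mathbb Z$-covers. Weights exist by a partition of unity on the quotient, and any two differ by a function on the quotient.

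Write $\mathcal L\rho(v)=\sum\rho_{j\bar k}v_j\bar v_k$ for the Levi form. For a weight, both $\mathcal L\rho$ and $\partial\rho$ descend to $D$.

**Lemma 3.3.** *Assume that $\widetilde D$ is Stein. Let $\rho$ be a weight. Let $U\subset D$ be an open set on which $\mathcal L\rho$ is positive definite and $|\partial\rho|^2\le C_0\,\mathcal L\rho$ for some constant $C_0$.*

*Put $h(t)=t-\varepsilon\sqrt{1+t^2}$ with $0<\varepsilon<(1+C_0)^{-1}$. Then*
$$\Theta=\sup_{k\in\mathbb Z}\,\bigl(\psi+h(\rho)\bigr)\circ\gamma^k$$
*defines a continuous function on $D$ that is strictly psh on $U$.*

*Proof.* We have $h'\ge1-\varepsilon$ and $h''\ge-\varepsilon$. Over $U$ this gives
$$\mathcal L(h(\rho))\ge(1-\varepsilon-\varepsilon C_0)\,\mathcal L\rho>0 .$$
So every term in the supremum is strictly psh over $U$.

By Lemma 3.2(2), on any compact subset of $\widetilde D$ the $k$-th term is at most
$$k+C\log(2+|k|)+(\rho-k)-\varepsilon|\rho-k|.$$
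This tends to $-\infty$ uniformly as $|k|\to\infty$. Hence the supremum is locally a maximum of finitely many terms. It is $\gamma$-invariant by construction. ∎

## 4. Strictly plurisubharmonic weights

**Proposition 4.1.** *Let $p:D\to X$ be any Riemann domain. Let $K\subset D$ be a compact set containing no entire orbit that lies over $Z$. Then there is a weight on $\widetilde D$ whose Levi form is positive definite at every point of $K$.*

We begin with a Hahn–Banach argument of the kind used by Sibony [S].

**Lemma 4.2.** *If a compact set $K_0\subset D$ contains no entire orbit, there is $\phi\in C^\infty(D,\mathbb R)$ with $\mathcal L\phi(\xi)>0$ on $K_0$.*

*Proof.* Suppose not. By Hahn–Banach there is a probability measure $\nu$ on $K_0$ such that $\int\mathcal L\phi(\xi)\,d\nu=0$ for all real $\phi$ that are smooth near $K_0$.

Choose a smooth $\phi\ge0$ whose zero set is $\operatorname{supp}\nu$. For small $s\in\mathbb C$, put $H(s)=\int\phi\circ e^{s\xi}\,d\nu$. Then
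$$\frac{\partial^2H}{\partial s\,\partial\bar s}=\int\mathcal L(\phi\circ e^{s\xi})(\xi)\,d\nu=0 .$$
So $H$ is harmonic and nonnegative, and $H(0)=0$. Hence $H\equiv0$.

The compact set $\operatorname{supp}\nu$ is therefore invariant under the local complex flow of $\xi$. It thus contains an entire orbit, a contradiction. ∎

*Proof of Proposition 4.1.* We embed $X$ in a linear Hopf manifold, as in [OV]. We then induct on invariant subspaces, gluing with a regularized maximum in the manner of Păun [P].

We will twice use the following consequence of compactness.

> $(*)$ Let $A\ge0$ and $B$ be continuous functions on a compact space, with $B>0$ on $\{A=0\}$. Then $CA+B>0$ for all large $C$.

**Set-up.** Let $E$ be the dual of $\sum_jP_{\lambda_j}$. This space of polynomials contains the coordinates, so evaluation embeds $\mathbb C^n$ in $E$, with $0\mapsto0$. The embedding intertwines $\gamma,\gamma_s,\xi,N$ with linear maps and linear vector fields on $E$, which we denote by the same letters. On $E$, the map $\gamma$ is a linear contraction with Jordan decomposition $\gamma_se^N$. Hence every $\gamma$-invariant subspace $V\subset E$ is also invariant under $\gamma_s$, $\xi$ and $N$.

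For such a subspace, put $X_V=(V\setminus\{0\})/\langle\gamma\rangle$. This is a compact submanifold of $X_E$. Let $\iota:D\to X_E$ be the induced holomorphic immersion. Fix a Hermitian metric on $D$, and define the compact sets
$$K_V=K\cap\iota^{-1}(X_V),\qquad S_V=\{v\in T_xD:\ x\in K_V,\ |v|=1,\ d\iota(v)\in TX_V\}.$$

Any smooth function on $X_V$ extends to $X_E$, and any weight on $V\setminus\{0\}$ extends to a weight on $E\setminus\{0\}$. We pull such extensions back to $D$ or $\widetilde D$ without changing notation. Their values over $K_V$ and their Levi forms on $S_V$ do not depend on the extension.

We prove the following claim by induction on $\dim V$. The case $V=E$ is the proposition, and the case $V=0$ is vacuous.

> *There is a weight $\rho$ on $\widetilde D$ with $\mathcal L\rho>0$ on $S_V$.*

**Case 1: $N|_V=0$.** Choose linear coordinates $y_j$ on $V$ in which $\gamma$ is diagonal, with entries of moduli $e^{-b_j}$. Then $\xi=\sum b_jy_j\,\partial/\partial y_j$. The equation
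$$\sum_j|y_j|^2e^{-2b_j\rho_0}=1$$
defines a smooth weight $\rho_0$ on $V\setminus\{0\}$. (This is the construction behind the Vaisman metrics of [GO].) Taking the Levi form of the equation gives
$$2\Bigl(\sum_jb_j|y_j|^2e^{-2b_j\rho_0}\Bigr)\mathcal L\rho_0(v)=\sum_je^{-2b_j\rho_0}\,\bigl|v_j-2b_jy_j\,\partial\rho_0(v)\bigr|^2 .$$
So $\mathcal L\rho_0\ge0$, with equality only on multiples of $\xi$. The same holds on $S_V$, because $\iota$ is an immersion.

Since $N|_V=0$, the set $K_V$ lies over $Z$. It therefore contains no entire orbit. Take $\phi$ from Lemma 4.2 with $K_0=K_V$. By $(*)$, the weight $\rho_0+C^{-1}\phi$ has the required property for large $C$.

**Case 2: $N|_V\ne0$.** Choose linear forms $q,w$ on $V$, in the same eigenspace of $\gamma_s^*$, with $Nq=w\ne0$ and $Nw=0$. Let $\mu$ be the eigenvalue and put $a=-\log|\mu|$. Then
$$w\circ\gamma=\mu w,\qquad q\circ\gamma=\mu(q+w).$$
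The hyperplane $V'=\ker w$ is $\gamma$-invariant. The function $\theta=a^{-1}\log|w|$ is a pluriharmonic weight on $V\setminus V'$.

On $V\setminus V'$ put $\tau=q/w$, so that $\tau\circ\gamma=\tau+1$. Write $\gamma|_V=e^A$ with $A$ linear. The map $y\mapsto(e^{2\pi i\tau(y)},e^{-\tau(y)A}y)$ is a $\gamma$-invariant holomorphic immersion of $V\setminus V'$ into $\mathbb C\times V$. Its squared norm $\phi$ is thus a smooth strictly psh function on $X_V\setminus X_{V'}$.

*A weight that works near $X_{V'}$.* Let $\rho'$ be given by the induction hypothesis for $V'$. Fix any weight $\sigma$ on $V\setminus\{0\}$. Then $\beta=|w|^2e^{-2a\sigma}$ is a smooth function on $X_V$. At points of $X_{V'}$ its Levi form is $e^{-2a\sigma}|dw|^2$.

On the vectors of $S_V$ based in $K_{V'}$, we therefore have $\mathcal L\beta\ge0$, with equality exactly on $S_{V'}$. By $(*)$, for large $C$ the weight $\rho_1=\rho'+C\beta$ has positive Levi form on all these vectors. By compactness, it also has positive Levi form on the vectors of $S_V$ based near $K_{V'}$.

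The function $\theta-\rho_1:K_V\to[-\infty,\infty)$ is continuous, and it equals $-\infty$ exactly on $K_{V'}$. After subtracting a large constant from $\rho_1$, we may therefore assume that
$$\mathcal L\rho_1>0\text{ on }S_V\text{ at all points of }K_V\text{ where }\rho_1\ge\theta-2.\tag{4.1}$$

*A weight that works away from $X_{V'}$.* Choose a smooth convex function $\chi$ with $\chi(t)=|t|$ for $|t|\ge1$. Put
$$\mathsf M(s,t)=\tfrac12\bigl(s+t+\chi(s-t)\bigr).$$
This function is convex, satisfies $\max\le\mathsf M\le\max+1$, and equals $\max$ where $|s-t|\ge1$. Its partial derivatives $\mathsf M_1,\mathsf M_2$ are nonnegative with sum $1$. It takes a pair of weights to a weight.

Choose $c$ so large that $\sigma-c\le\rho_1-5$ over $K_V$. The set $\{\theta\ge\sigma-c\}$ is compact in $X_V\setminus X_{V'}$. So we can choose $\phi_1\in C^\infty(X_V,\mathbb R)$ with $|\phi_1|\le1$ that equals a small positive multiple of $\phi$ on this set. Define
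$$\rho_2=\mathsf M(\theta,\sigma-c)+\phi_1 .$$
Near $V'$ the first term equals $\sigma-c$, so $\rho_2$ is a smooth weight on all of $V\setminus\{0\}$. It is strictly psh where $\theta>\sigma-c+1$, and
$$\theta-1\le\rho_2\le\max(\theta,\sigma-c)+2.\tag{4.2}$$

*Gluing.* Let $\rho=\mathsf M(\rho_1,\rho_2)$. By convexity,
$$\mathcal L\rho\ge\mathsf M_1\,\mathcal L\rho_1+\mathsf M_2\,\mathcal L\rho_2 .$$
Take $v\in S_V$ and evaluate all functions at its base point.

- If $\mathsf M_1>0$, then $\rho_1>\rho_2-1\ge\theta-2$. So $\mathcal L\rho_1(v)>0$ by (4.1).
- If $\mathsf M_2>0$, then $\rho_2>\rho_1-1\ge\sigma-c+4$. By (4.2) this forces $\theta>\sigma-c+2$. So $\mathcal L\rho_2(v)>0$.

Since $\mathsf M_1+\mathsf M_2=1$, we get $\mathcal L\rho(v)>0$. This completes the induction. ∎

**Corollary 4.3.** *Suppose that $\widetilde D$ is Stein and that $D$ contains no relatively compact entire orbit over $Z$. Then every compact $K\subset D$ has a neighbourhood carrying a continuous strictly psh function.*

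*Proof.* Take $\rho$ from Proposition 4.1. The hypotheses of Lemma 3.3 hold on a small relatively compact neighbourhood of $K$. ∎

## 5. One orbit forces completeness

We need the following Liouville property.

> **(L)** A subharmonic function $v$ on $\mathbb C$ with $v(s)\le C\log(2+|\operatorname{Re}s|)$ is constant. The same holds with $\operatorname{Im}s$ in place of $\operatorname{Re}s$.

Indeed, let $\varepsilon>0$. On each half-plane $\pm\operatorname{Re}s>0$, the function $v-\varepsilon|\operatorname{Re}s|$ is subharmonic and bounded above. By Phragmén–Lindelöf it is at most $C\log2$. Letting $\varepsilon\to0$ shows that $v$ is bounded above, hence constant.

**Proposition 5.1.** *Let $D$ be a locally Stein Riemann domain over $X$ containing a relatively compact entire orbit over $Z$. Then $\xi$ and $N$ are complete on $D$.*

*Proof.* Write the orbit as $g:\mathbb C\to D$, where $p(g(s))=\pi(e^{s\xi}z_0)$ and $N(z_0)=0$. For $(s,t)\in\mathbb C^2$ and $|\zeta|<R_0=|z_0|/2$, put
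$$F(s,t,\zeta)=\pi\bigl(e^{s\xi}e^{tN}(z_0+\zeta)\bigr).$$
Then $F(s,t,0)=p(g(s))$. Let $R(s,t)\in(0,R_0]$ be the radius from Lemma 2.1. The function $v=-\log R$ is psh on $\mathbb C^2$. We claim that
$$v(s,t)\le C\log\bigl(2+|t+\operatorname{Re}s|\bigr).\tag{5.1}$$

Fix a Riemannian metric on $X$. Since $g(\mathbb C)$ is relatively compact, there is $\eta>0$ such that, for every $s$, the map $p$ has a section through $g(s)$ over the $\eta$-ball about $p(g(s))$.

Let $k=\lfloor\operatorname{Re}s\rfloor$. By (2.1) and $\pi\circ\gamma^k=\pi$,
$$F(s,t,\zeta)=\pi\bigl(\kappa^ke^{(s-k)\xi}\,e^{(t+k)N}(z_0+\zeta)\bigr).$$
The matrices $\kappa^ke^{(s-k)\xi}$ stay in a compact subset of $GL_n(\mathbb C)$. The flow of $N$ is polynomial and fixes $z_0$, so
$$|e^{(t+k)N}(z_0+\zeta)-z_0|\le C_1(1+|t+k|)^m|\zeta|$$
for some $C_1,m$. Hence there is $c>0$, independent of $(s,t)$, such that $F(s,t,\zeta)$ lies in the $\eta$-ball whenever $|\zeta|<c\,(2+|t+\operatorname{Re}s|)^{-m}$. This proves (5.1).

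For fixed $t$, (5.1) and (L) show that $v(s,t)$ does not depend on $s$. Taking $s=-t$ in (5.1) then gives $v\le C\log(2+|\operatorname{Im}t|)$. By (L) again, $v$ is constant.

So $R$ is a positive constant $R_1$. By uniqueness of lifts, the lifts of the maps $F(s,t,\cdot)$ fit together to a holomorphic lift $\widehat F:\mathbb C^2\times\{|\zeta|<R_1\}\to D$. The image $U$ of $\widehat F(0,0,\cdot)$ is open. Through every point of $U$, the integral curves of $\xi$ and of $N$ are defined on all of $\mathbb C$.

Now let $Y$ be either $\xi$ or $N$. Apply Lemma 2.1 to the map $D\times\mathbb C\to X$, $(x,\zeta)\mapsto e^{\zeta Y}p(x)$, with the identity of $D$ as initial lift. The resulting function $-\log R$ equals $-\infty$ on the open set $U$. Since $D$ is connected, it equals $-\infty$ everywhere. Thus $Y$ is complete. ∎

## 6. Proofs of the theorems

### Proof of Theorem A

By Lemma 3.1, $\widetilde D$ is Stein.

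**(3)⇒(2).** If $X$ is diagonal, then $Z=X$.

**(2)⇒(1).** The field $\xi$ has no zeros, so the orbit is a nonconstant holomorphic map $\mathbb C\to D$ with relatively compact image. By Liouville's theorem, a Stein manifold admits no such map.

**(1)⇒(2).** If (2) fails, then $D$ is Stein by Corollary 4.3 and (F1).

**(2)⇒(3).** Let $\varphi$ be a continuous psh exhaustion of $D$. For large $c$, let $D_c$ be the component of $\{\varphi<c\}$ containing the closure of the given orbit. It is pseudoconvex, with exhaustion $(c-\varphi)^{-1}$, and hence locally Stein. By Proposition 5.1, $\xi$ and $N$ are complete on $D_c$.

The sets $D_c$ are relatively compact and exhaust $D$. So the two flows define an action of $\mathbb C^2$ on $D$ with relatively compact orbits. It remains to prove that $N=0$.

The action lifts to $\widetilde D\subset D\times W$. Fix $x\in\widetilde D$. For $t\in\mathbb C$, put
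$$x_t=e^{-\ell(e^{tN}x)\,\xi}\,e^{tN}x .$$
The projections of the points $x_t$ to $W$ lie in the compact set $\{\ell=0\}$. Their projections to $D$ lie in one relatively compact orbit. Since $\widetilde D$ is closed in $D\times W$, the points $x_t$ stay in a compact subset of $\widetilde D$. By Lemma 3.2(4),
$$\psi(e^{tN}x)+\ell(e^{tN}x)=\Psi(x_t)\le C\qquad(t\in\mathbb C).$$

Suppose that $N(z(x))\ne0$. Then $t\mapsto e^{tN}z(x)$ is a nonconstant polynomial map, so $\ell(e^{tN}x)\to+\infty$ as $|t|\to\infty$. The real-valued subharmonic function $t\mapsto\psi(e^{tN}x)$ then tends to $-\infty$ at infinity. This contradicts the maximum principle.

Hence $N$ vanishes on the open set $z(\widetilde D)$, and so $N=0$. ∎

### Proof of Theorem B

If $D$ is compact, then it is pseudoconvex and non-Stein, and $\xi$ is complete on it. Assume now that $D$ is noncompact, so that $\widetilde D$ is Stein by Lemma 3.1.

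By Lemma 3.2(1) and (4), $\Psi=\psi+\ell$ descends to a continuous psh function on $D$. Every point of $D$ has a lift with $0\le\ell\le1$, and $\psi\le\Psi$ at such a lift. By Lemma 3.2(3), $\Psi$ is an exhaustion. Thus $D$ is pseudoconvex.

If $D$ is not Stein, then $\xi$ is complete by Theorem A. Conversely, if $\xi$ is complete, then $\Psi$ is constant on its orbits by Lemma 3.2(4). The orbits are then relatively compact, and $D$ is not Stein.

For the last assertion, note that a character $t\mapsto t^m$ of $(S^1)^n$ is trivial on $\kappa$ and on $e^{i\mathbb R\xi}$ exactly when $\lambda^m=1$. So $\kappa$ and $e^{i\mathbb R\xi}$ generate a dense subgroup of $T_\lambda$. An open set invariant under this subgroup is $T_\lambda$-invariant, because its complement is closed and invariant. Since $\gamma=\kappa e^{-\xi}$, a $\gamma$-invariant open set is therefore invariant under $e^{\mathbb C\xi}$ if and only if it is invariant under $T_\lambda$ and $e^{\mathbb R\xi}$. ∎

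### Proof of Theorem C

Here $\widetilde D=\pi^{-1}(D)$, and it is Stein by Lemma 3.1.

**(1)** Apply Proposition 4.1 to the Riemann domain $X$ itself and the compact set $\partial D$. We obtain a weight $\rho$ on $W$ and a neighbourhood $U$ of $\partial D$ in $X$ on which $\mathcal L\rho>0$ and $|\partial\rho|^2\le C_0\mathcal L\rho$. Lemma 3.3 gives a continuous function $\Theta$ on $D$ that is strictly psh on $D\cap U$.

The set $\{0\le\rho\le1\}$ is compact in $W$ and maps onto $X$. On its intersection with $\widetilde D$, the term $k=0$ gives $\Theta\ge\psi-1$. So $\Theta$ is an exhaustion of $D$, by Lemma 3.2(3).

Choose a constant $c$ with $\Theta<c$ on the compact set $D\setminus U$. Then $\max(\Theta,c)$ is a continuous psh exhaustion of $D$. If $D$ were not Stein, Theorem A would show that $Z=X$ and that $D$ is invariant under the flow of $\xi$. The nonempty closed set $\partial D$ would then be invariant too, and it would contain a Lee torus. Hence $D$ is Stein.

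**(2)** This follows from Proposition 5.1 and Corollary 4.3.

**(3)** If $D$ is Stein, then $H^1(D,\mathcal O)=0$.

Suppose that $H^1(D,\mathcal O)=0$, and let $\sigma$ be a weight. The form $\bar\partial\sigma$ descends to $D$, so $\bar\partial\sigma=\bar\partial g$ for some smooth function $g$ on $D$. Then $f=g-\sigma$ is holomorphic on $\widetilde D$ and satisfies $f\circ\gamma=f+1$.

Finally, suppose that such an $f$ exists. Let $\mathbb Z$ act on $\mathbb C^n\times\mathbb C$ by $(z,t)\mapsto(\gamma z,t+1)$. Write $\gamma_s=e^S$ with $S$ diagonal. Since $\gamma_s$ commutes with the flow of $N$, the map
$$(z,t)\mapsto\bigl(e^{-tS}e^{-tN}z,\ e^{2\pi it}\bigr)$$
induces a biholomorphism $(\mathbb C^n\times\mathbb C)/\mathbb Z\to\mathbb C^n\times\mathbb C^*$.

Consider the open subset $\Omega=(\widetilde D\times\mathbb C)/\mathbb Z$. Its part over a small disc $\Delta\subset\mathbb C^*$ is biholomorphic to the Stein manifold $\widetilde D\times\Delta$. By (F2), $\Omega$ is Stein. The graph of $f$ is a closed $\mathbb Z$-invariant submanifold of $\widetilde D\times\mathbb C$. Its quotient is a closed submanifold of $\Omega$ biholomorphic to $D$. So $D$ is Stein. ∎

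## 7. Examples and sharpness

**Non-diagonal surfaces.** For $n=2$ we may take $N=z_2^m\,\partial/\partial z_1$ and $\lambda_1=\lambda_2^m$. The only Lee torus is the elliptic curve $Z=\pi\{z_2=0\}$. Let $D\subsetneq X$ be locally Stein. If $Z\not\subset\partial D$, then $D$ is Stein by Theorem C(1). If $Z\subset\partial D$, then $z_1/z_2^m$ solves Abel's equation on $\pi^{-1}(D)$, so $D$ is again Stein. This recovers the result of [IMS] for all locally Stein domains.

The next two examples show that this statement does not extend to any dimension $n\ge3$. In both, $\gamma=\lambda e^N$ with $0<|\lambda|<1$. The domain is the complement of a hypersurface, so it is locally Stein.

**Example 1.** Let $N=z_2\,\partial/\partial z_1$ and $D=\pi\{z_3\ne0\}$. The image of the punctured $z_3$-axis is an elliptic curve in $D$, so $D$ is not Stein. By Theorem A, $D$ has no continuous psh exhaustion.

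**Example 2.** A locally Stein domain can be non-Stein without containing a Lee torus. Let
$$N=z_2\frac{\partial}{\partial z_1}+z_3\frac{\partial}{\partial z_2},\qquad D=\pi\{z_2^2-2z_1z_3\ne0\}.$$
The quadratic form is $N$-invariant and vanishes on $\{z_2=z_3=0\}$. So $D\cap Z=\emptyset$. By Theorem C(2), every compact subset of $D$ has a neighbourhood carrying a strictly psh function.

Suppose that $D$ were Stein. By Theorem C(3) there would be a holomorphic solution of $f\circ\gamma=f+1$ on $\pi^{-1}(D)$. Averaging over the scalars of modulus one, we may assume that $f$ is invariant under them, and hence under all of $\mathbb C^*$. Then $f\circ e^N=f+1$.

Set any further coordinates equal to zero. For $k\ge1$ we have $e^{kN}(0,-1,2/k)=(0,1,2/k)$, so
$$f(0,1,2/k)-f(0,-1,2/k)=k .$$
The left side stays bounded as $k\to\infty$, because $(0,\pm1,0)\in\pi^{-1}(D)$. This contradiction shows that $D$ is not Stein. By Theorem A it is not pseudoconvex either.

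**Example 3.** Finite fibres are needed in Theorem B. If $B$ is a ball about $0$, then $\pi:B\setminus\{0\}\to X$ is a locally Stein Riemann domain. It is neither Stein nor pseudoconvex, and $\xi$ is not complete on it.
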